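\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\leak}{leak}
\DeclareMathOperator{\Var}{Var}
\def\cP{\mathcal{P}}
\def\cD{\mathcal{D}}
\def\cL{\mathcal{L}}
\def\cE{\mathcal{E}}
\def\cQ{\mathcal{Q}}
\def\E{\mathbb{E}}
\def\one{\mathbf{1}}
\def\sO{\mathsf{O}}
\def\sS{\mathsf{S}}
\def\sF{\mathsf{F}}

\title{An entropy formula for the leakage of finite-time coherent sets in chaotic flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Finite-time coherent sets are the regions of a flow that exchange the least mass with their surroundings under advection and weak diffusion.
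Their small-noise behaviour is understood for a fixed duration, but in a chaotic flow the constants in that theory can grow exponentially with the duration.
We determine the least possible leakage jointly in the duration $n$ and the noise amplitude $\epsilon$, for every mixing chaotic sea of every smooth area-preserving diffeomorphism of the two-torus.
Up to a factor $e^{o(n)}$, uniformly in $\epsilon$, it equals
$\min\{\epsilon e^{hn},\ \min_{0\le q\le1}\epsilon^qe^{nP(q)/2}\}$,
where $h$ is the metric entropy of the sea and $P$ is its pressure function.
No uniform hyperbolicity or rate of mixing is assumed.
In particular, the least dynamic perimeter grows at the smaller of the metric entropy and half the topological entropy, and when the metric entropy is strictly smaller the optimal sets shatter.
For Anosov maps we obtain the corresponding formula for the singular value gap of the transfer operator.
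The results also apply to time-periodic advection-diffusion equations.
\end{abstract}

\section{Introduction}

A body of fluid keeps its identity only until stirring has lengthened its boundary enough for diffusion to act.
Two basic questions in the study of transport are how little a well-chosen body of fluid can leak in a given time, and what the best choice looks like.
Inside a regular vortex one can use an invariant curve as the boundary.
In a chaotic region, the answer depends on a competition between exponential stretching and the size of the diffusion.

\emph{Geometric} approaches to these questions measure stretching.
Finite-time Lyapunov exponents and related strain fields are used to locate transport barriers \cite{haller15,HKK}, and the statistics of these exponents underlie physical theories of scalar decay \cite{AFOG}.
The fastest growth rate of material curves is the topological entropy \cite{yomdin,newhouse}, which is also the growth rate of the mean stretching \cite{kozlovski,zang}.
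These results describe the fastest or the average curve.
They leave open how slowly the boundary of a set can grow when the set is chosen with the duration in mind.

\emph{Probabilistic} approaches optimise over sets directly.
Building on the algorithm of \cite{FSM10}, Froyland \cite{F13} composed the Perron-Frobenius operator with diffusion of amplitude $\epsilon$, and posed the problem of finding the pair of sets with least leakage.
He relaxed this problem to the second singular value $\sigma_2$ of the composition and bounded $1-\sigma_2$ by $C\epsilon$.
He later identified a zero-noise counterpart, the dynamic isoperimetric problem, together with its dynamic Laplacian \cite{F15}.
Leading-order small-diffusion expansions are now available for the singular values \cite{KS} and for the leakage from a given smooth set \cite{SKJ}.
In all of these results the duration is held fixed.

In this work we solve the optimisation problem of \cite{F13} to exponential order, for all noise amplitudes and all long durations, in the chaotic seas of smooth area-preserving maps.
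Theorem \ref{mainthm} states that the least leakage over $n$ iterates, among sets that divide the sea into two substantial parts, is
$$
e^{o(n)}\min\Big\{\epsilon e^{hn},\ \min_{0\le q\le 1}\epsilon^qe^{nP(q)/2}\Big\}.
$$
Here $h$ is the metric entropy and $P$ is a pressure function.
The two terms come from two strategies.
One can remove from a set all points whose stretching is atypically large, or one can use a set that is regular halfway through the time interval.
The main content of the theorem is that no measurable set does exponentially better.
It follows that the least dynamic perimeter grows at the rate $\min\{h,H/2\}$, where $H$ is the topological entropy of the sea, and that leakage can be kept below a positive power of $\epsilon$ until time $(2/h)\log(1/\epsilon)$ and no longer.

These results may be compared with the theory of dissipation times \cite{FW,FNW,CKRZ,FI}, which asks when $\sigma_2$ falls below a fixed threshold.
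For toral automorphisms, Fannjiang and Wo{\l}owski \cite{FW} obtained sharp asymptotics by Fourier analysis.
For nonlinear Anosov maps, \cite{FNW} gives upper and lower bounds by different multiples of $\log(1/\epsilon)$.
Theorem \ref{gapthm} determines the exponential order of $1-\sigma_2$ for these maps at every duration.
For a general sea no mixing rate is available, and $\sigma_2$ may be governed by islands outside the sea, so we argue geometrically.

Our lower bound is a quantitative form of Hopf's argument, organised like the canonical paths of Markov chain theory \cite{DS}.
Its new ingredient is a path that slides a window of unusually strong stretching back and forth along an orbit.
We rely on Katok's hyperbolic rectangles \cite{katok,KM} and on theorems of Buzzi, Crovisier and Sarig \cite{BCS1,BCS2}.
The covering estimate behind the upper bound adapts Yomdin's method \cite{yomdin} in the manner of \cite{BCS2,burguet}.
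We do not treat aperiodic forcing or higher dimensions.

The paper is organised as follows.
Section 2 defines the operators and states the leakage formula.
Section 3 constructs the two families of coherent sets.
Section 4 proves that they are optimal and draws the consequences.
Section 5 treats the second singular value, and Section 6 gives examples.
The more technical proofs are in the appendix.

\section{Transfer Operators and Leakage}

Let $M=\mathbb{R}^2/\mathbb{Z}^2$, with distance $d$ and Lebesgue measure $\ell$.
Let $T:M\to M$ be a $C^\infty$ diffeomorphism preserving $\ell$, and let $\cP f=f\circ T^{-1}$ be its Perron-Frobenius operator.

\subsection{Advection with small diffusion}

Fix $0<c_0<1/2$ and let $0<\epsilon\le1/2$.
A \emph{diffusion operator} is an operator $\cD f(y)=\int\alpha(x,y)f(x)\,dx$ whose kernel is doubly stochastic and satisfies
\begin{equation}
\label{kernel}
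c_0\epsilon^{-2}\one_{\{d(x,y)\le c_0\epsilon\}}\le\alpha(x,y)\le c_0^{-1}\epsilon^{-2}e^{-d(x,y)/\epsilon}.
\end{equation}

\begin{assumption}
\label{assL}
The transfer operator over $n$ iterates is
$\cL=\cD_n\cP\cD_{n-1}\cdots\cP\cD_0$,
where $\cD_0$ and $\cD_n$ are diffusion operators, and every other $\cD_t$ is a diffusion operator or the identity.
\end{assumption}

This includes the operator $\cD\cP^n\cD$ of \cite{F13}, in which $\cD$ averages over $\epsilon$-balls.
It also includes the equation $\partial_tf+b\cdot\nabla f=\epsilon^2\Delta f$ with $b$ smooth, divergence-free and time-periodic.
Indeed, in Lagrangian coordinates this is a uniformly parabolic equation in divergence form.
By Aronson's Gaussian bounds \cite{aronson}, its solution operator over one period is therefore $\cP\cD$ for a diffusion operator $\cD$.
Over $n+1$ periods one obtains $\cP\cL$, and the last factor only relabels the final set.

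For measurable $A,B\subset M$ put
$$
\leak(A,B)=\ell(A)+\ell(B)-2\langle\cL\one_A,\one_B\rangle.
$$
This is the mass that starts in $A$ and ends outside $B$, plus the mass that starts outside $A$ and ends in $B$.
When $\ell(A)=\ell(B)=v$, the objective of the set-based problem (S) of \cite{F13} equals $1-\leak(A,B)/(2v(1-v))$.

More generally, let $x$ be uniformly distributed, let $x'$ be the end point of the noisy orbit of $x$, and put $E_p(f,g)=\E|f(x)-g(x')|^p$.
Then $\leak(A,B)=E_1(\one_A,\one_B)$, while $2(1-\sigma_2)$ is the minimum of $E_2(f,g)$ over $f,g$ of mean zero and unit $L^2$ norm.
The details of the noise can be eliminated in favour of the modulus of continuity
$$
\omega_p(f)=\sup_{|v|\le\epsilon}\|f(\cdot+v)-f\|_p.
$$

\begin{lemma}
\label{comparelemma}
For $p=1,2$ there is $C=C(c_0)$ such that, for all $f,g\in L^p$,
\begin{align}
E_p(f,\cP^nf)^{1/p}&\le C\sum_{t=0}^n\omega_p(\cP^tf),\label{compup}\\
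\omega_p(f)+\omega_p(\cP^nf)&\le C(n+1)E_p(f,g)^{1/p}.\label{compdown}
\end{align}
\end{lemma}
\begin{proof}
See Appendix \ref{appcompare}.
\end{proof}

We will also use the elementary bounds $\omega_p(f)\le\epsilon\|\nabla f\|_p$ and $\omega_1(\one_A)\le\epsilon\Per(A)$, where $\Per$ denotes perimeter.

\subsection{Chaotic seas}

For an invariant probability measure $\nu$, let $h(\nu)$ be its entropy and $\lambda(\nu)\ge0$ its mean upper Lyapunov exponent.
Ruelle's inequality gives $h(\nu)\le\lambda(\nu)$.

\begin{assumption}
\label{assmu}
The measure $\mu$ is the normalised restriction of $\ell$ to an invariant set of positive area, it is mixing, and $h:=h(\mu)>0$.
\end{assumption}

We call such a measure a \emph{chaotic sea}.
By Pesin's theorems \cite{BP}, $h=\lambda(\mu)$, and almost every point with a positive Lyapunov exponent belongs to a chaotic sea of some iterate of $T$.
The sea need not fill $M$, and its complement may be dense.
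Let $\Sigma=\supp\mu$ and define
\begin{equation}
\label{pressure}
P(q)=\sup_\nu\{h(\nu)+(q-1)\lambda(\nu)\},\qquad
\Psi_p=\min_{0\le q\le p}\epsilon^qe^{nP(q)/2},
\end{equation}
where $\nu$ ranges over the ergodic measures on $\Sigma$.
The function $P$ is convex and Lipschitz, $P(0)=0$, and $P(q)\ge qh$.
The value $H:=P(1)$ is the topological entropy of $T|_\Sigma$.

Call $A$ \emph{balanced} if $1/3\le\mu(A)\le2/3$, and let
$$
\cE(\epsilon,n)=\inf\{\leak(A,B): A\mbox{ balanced},\ B\subset M\}.
$$
We write $a\simeq b$ if $n^{-1}\log(a/b)\to0$ as $n\to\infty$, uniformly in $\epsilon$ and in the operators $\cD_t$.

\begin{theorem}
\label{mainthm}
Under Assumptions \ref{assL} and \ref{assmu},
$$
\cE(\epsilon,n)\simeq\min\Big\{\epsilon e^{hn},\ \min_{0\le q\le1}\epsilon^qe^{nP(q)/2}\Big\}.
$$
The same holds if one requires $\ell(B)=\ell(A)$, or even $B=T^nA$.
\end{theorem}

The proof occupies the next two sections.
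Constants $C$ never depend on $n$ or $\epsilon$.

\section{Two Constructions of Coherent Sets}

\subsection{Removing the points of atypical stretching}

\begin{proposition}
\label{firstprop}
For $\eta>0$ and all large $n$ there is a balanced set $A$ with
$\sum_{t=0}^n\Per(T^tA)\le e^{(h+3\eta)n}$.
\end{proposition}
\begin{proof}
Choose $m$ and a smooth function $\varphi\ge m^{-1}\log\|DT^m\|\ge0$ with $\int\varphi\,d\mu<h+\eta$.
Put $s=n^{-1}\sum_{t=0}^{n-1}\varphi\circ T^t$.
Splitting an orbit segment into blocks of length $m$, and averaging over the $m$ possible offsets, gives
\begin{equation}
\label{ftle}
\|DT^{t'-t}(T^tz)\|\le Ce^{ns(z)}\qquad(0\le t,t'\le n).
\end{equation}
For $t'<t$ we have used that an area-preserving linear map of the plane has the same norm as its inverse.

Fix a smooth $\xi:M\to[0,1]$ with $\mu\{\xi=1\}>1/3$ and $\mu\{\xi>0\}\le2/3$.
Fix a smooth $\vartheta:\mathbb{R}\to[0,1]$ that equals 1 below $h+\eta$ and 0 above $h+2\eta$.
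Let $u=\xi\,\vartheta(s)$.
By (\ref{ftle}), $\|\nabla\cP^tu\|_\infty\le Ce^{(h+2\eta)n}$ for $0\le t\le n$.
By the ergodic theorem, the sets $\{u>a\}$ with $0<a<1$ are all balanced when $n$ is large.
The coarea formula shows that one of them has the stated property.
\end{proof}

\subsection{Sets that are regular at the middle time}

The second construction needs to know that the strongly stretched points on a curve are both rare and clustered.

\begin{lemma}
\label{coverlemma}
Let $0\le q\le1$ and $\eta>0$, and let $\gamma$ be a $C^\infty$ unit-speed arc of length at most 1.
For all $n\ge0$ and $W\ge1$, the set
$$
\{s:\gamma(s)\in\Sigma,\ |(T^n\gamma)'(s)|\ge W\}
$$
can be covered by $CW^{1-q}e^{(P(q)+\eta)n}$ intervals of length $1/W$.
The constant depends on $\gamma$ only through bounds on finitely many derivatives.
The same holds with $T^{-1}$ in place of $T$.
\end{lemma}
\begin{proof}
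See Appendix \ref{appcover}.
\end{proof}

\begin{proposition}
\label{secondprop}
There is a balanced set $A_0$ such that, for each $\eta>0$,
$$
\omega_1(\one_{T^tA_0})\le C\epsilon^qe^{(P(q)+\eta)|t|}\qquad(t\in\mathbb{Z},\ 0\le q\le1).
$$
\end{proposition}
\begin{proof}
The conditional measures of $\mu$ on stable and unstable manifolds are equivalent to arc length \cite{BP,LY}.
For $\mu$-almost every point these $C^\infty$ curves therefore lie in $\Sigma$.
A density point of a Pesin set of such points is surrounded by arbitrarily small quadrilaterals made of their local stable and unstable manifolds.
Take countably many of these quadrilaterals, each of $\mu$-measure less than $1/3$, covering almost all of the sea.
Add them one at a time until their union $A_0$ is balanced.
Then $\partial A_0$ lies in finitely many $C^\infty$ unit-speed arcs $\gamma\subset\Sigma$, each of length at most 1.

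It suffices to treat one value of $q$ at a time, because $P$ is Lipschitz and we may round $q$ upwards to a finite grid.
By symmetry we may take $t\ge0$.
Let $v$ have direction $e$ and length at most $\epsilon$.
If exactly one of $x$ and $x+v$ lies in $T^tA_0$, then $x=y-\tau e$, where $0\le\tau\le\epsilon$ and $y=T^t\gamma(s)\in\Sigma$ for one of the arcs $\gamma$.

Suppose first that $|DT^{-t}(y)e|\ge1/\epsilon$.
Apply Lemma \ref{coverlemma} for $T^{-1}$, with $W=1/\epsilon$, to straight segments parallel to $e$.
By Fubini's theorem the corresponding points $x$ have measure at most $C\epsilon\cdot\epsilon^{q-1}e^{(P(q)+\eta)t}$.

Suppose instead that $|DT^{-t}(y)e|<1/\epsilon$.
Since $T$ preserves area, the Jacobian of $(s,\tau)\mapsto x$ is
$$
|\det((T^t\gamma)',e)|=|\det(\gamma',DT^{-t}(y)e)|\le\min\{|(T^t\gamma)'|,1/\epsilon\}.
$$
By Lemma \ref{coverlemma} and the bound $|(T^t\gamma)'|\le e^{Ct}$, these points $x$ have measure at most
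$$
\epsilon+C\epsilon\, e^{(P(q)+\eta)t}\int_1^{\min\{1/\epsilon,\,e^{Ct}\}}W^{-q}\,dW\le C(t+1)\epsilon^qe^{(P(q)+\eta)t}.
$$
As $\eta$ is arbitrary, the result follows.
\end{proof}

Apply (\ref{compup}) to the set of Proposition \ref{firstprop} and to the set $T^{-\lfloor n/2\rfloor}A_0$.
This proves the upper bound in Theorem \ref{mainthm}, with $B=T^nA$.

\section{Optimality of the Two Constructions}

We will join a random point of the sea to an independent random point by a chain with a bounded number of links.
Consecutive points will be very close at time $0$ or at time $n$, and each point will have a controlled density.
A set with small leakage is unlikely to cut any link, but a balanced set must often cut one.

\subsection{Hyperbolic branches}

A \emph{rectangle} is the image $R=\psi([-1,1]^2)$ of the square under a smooth chart.
We describe hyperbolic returns by cross maps, as in \cite{PY}.
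A \emph{branch} of length $m$ from $R$ to $R'=\psi'([-1,1]^2)$ is a pair of $C^1$ maps $X,Y:[-1,1]^2\to(-1,1)$ such that
\begin{equation}
\label{cross}
T^m\psi(X(x,y),y)=\psi'(x,Y(x,y)),
\end{equation}
with $|\partial_xX|+|\partial_yX|<1/2$ and $|\partial_xY|+|\partial_yY|<1/2$.
The points $\psi(X(x,y),y)$ form the \emph{strip} of the branch, $(x,y)$ are their \emph{cross coordinates}, and $w=|\partial_xX|$ is the \emph{width}.
For a fixed finite family of rectangles we have the following facts.

\begin{enumerate}
\item[(B1)]
In cross coordinates, $\ell$ has density comparable to $w$.
Since $T$ preserves area, $|\partial_yY|$ is also comparable to $w$.
\item[(B2)]
Branches from $R$ to $R'$ and from $R'$ to $R''$ can be concatenated.
The contracting system $u=X_2(x,v)$, $v=Y_1(u,y)$ has a unique solution, and $(X_1(u,y),Y_2(x,v))$ is a branch.
Its strip consists of the points that traverse both strips in turn.
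Its width is $w_1w_2/|1-\partial_vX_2\,\partial_uY_1|$, which is within a factor $4/3$ of $w_1w_2$.
\item[(B3)]
Distinct branches with the same length and the same two rectangles have disjoint strips.
Indeed, the set of $(x,y)$ at which two solutions of (\ref{cross}) agree is closed, and it is open by the implicit function theorem.
\end{enumerate}

Branches are supplied by Katok's construction in Pesin charts.
The next lemma restates it in this notation; see \cite{katok} and \cite[Sections S.4 and S.5]{KM}.
The last item follows from Katok's entropy formula, because the strips can be made to lie in Bowen balls of any prescribed radius.

\begin{lemma}
\label{katoklemma}
Let $\nu$ be ergodic with $h(\nu)>0$, and let $\delta>0$.
There are finitely many rectangles $R_i$ and disjoint Borel sets $\Lambda_i\subset R_i$ of positive $\nu$-measure, with $\nu(\bigcup\Lambda_i)>1-\delta$, such that for all large $m$:
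\begin{enumerate}
\item the stable and unstable manifolds of each $z\in\Lambda_i$ contain graphs of slope less than $1/2$ crossing $R_i$, over the $y$-axis and the $x$-axis respectively;
\item each $z\in\Lambda_i\cap T^{-m}\Lambda_j$ lies in the strip of a branch of length $m$ from $R_i$ to $R_j$, with $e^{-(\lambda(\nu)+\delta)m}\le w\le e^{-(\lambda(\nu)-\delta)m}$;
\item for some pair $i,j$ there are at least $e^{(h(\nu)-\delta)m}$ such branches.
\end{enumerate}
\end{lemma}

From now on $R_i$ and $\Lambda_i$ are those of the sea $\mu$.
Put $\chi=h$; in Section 5 we will use a different value of $\chi$.
A branch of length $m$ between two of the $R_i$ is \emph{slow} if
$$
\max w\le e^{-(\chi-\delta)m}\quad\mbox{and}\quad\max w\le e^{4\delta m}\min w.
$$
The strips of the slow branches from $R_i$ to $R_j$ cover $\Lambda_i\cap T^{-m}\Lambda_j$.
Because $\mu$ is mixing, their total area is bounded below for all large $m$.

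We also need branches that imitate other measures on $\Sigma$.
Let $Q$ be the convex hull of the pairs $(h(\nu),\lambda(\nu))$, where $\nu$ is ergodic on $\Sigma$ and $h(\nu)>0$.
Measures of zero entropy contribute at most $0$ to (\ref{pressure}) when $q\le1$, so
\begin{equation}
\label{PQ}
P(q)=\sup_{(h',\lambda')\in Q}\{h'+(q-1)\lambda'\}\qquad(0\le q\le 1).
\end{equation}

\begin{lemma}
\label{fastlemma}
Let $(h',\lambda')\in Q$.
For all large $m$ and all $i,j$ there is a family of branches of length $m$ from $R_i$ to $R_j$, with $e^{-(\lambda'+2\delta)m}\le w\le e^{-(\lambda'-2\delta)m}$, whose strips have total area at least $e^{-(\lambda'-h'+3\delta)m}$.
\end{lemma}
\begin{proof}
See Appendix \ref{appfast}.
\end{proof}

We call these branches \emph{fast}.

\subsection{Sliding a window of fast branches}

Two orbits that share a long initial or final part are close at the corresponding end of the time interval, and they are closer if the shared part is strongly stretched.
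Fast branches are rare, however, so using them increases the density of a random point.
The following construction arranges that, at every link, all but a bounded number of the fast branches lie in the shared part.

\begin{proposition}
\label{chainprop}
Let $(h',\lambda')\in Q$ and $0<\eta<1/100$.
There are integers $j_*<J$ and numbers $c>0$ and $\theta_0,\ldots,\theta_{J-1}\in[0,1]$ such that, for all large $n$, there exist random points $z_0,\ldots,z_J$ with the following properties.
\begin{enumerate}
\item The law of $z_0$ is $\mu(\cdot\,|\,G)$ for a set with $\mu(G)\ge1-\eta$, and $z_J$ is independent of $z_0$.
\item Both $z_j$ and $z_{j+1}$ have density at most $e^{(\theta_j(\lambda'-h')/2+\eta)n}$.
\item For each $j$ there is a non-random $t\in\{0,n\}$ with
$$
d(T^tz_j,T^tz_{j+1})\le e^{-((1-\theta_j)\chi+\theta_j\lambda'/2-\eta)n}.
$$
\item One has $\theta_j\ge1-\eta$ for $j\ge j_*$, and $d(T^{\lfloor n/2\rfloor}z_0,T^{\lfloor n/2\rfloor}z_{j_*})\le e^{-cn}$.
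\end{enumerate}
\end{proposition}

\begin{proof}
Choose a large even $K$ and then $\delta\le\eta/(20K)$.
In this proof $C$ may depend on $K$ and $\delta$, while the constants in $O(\cdot)$ depend only on $T$.
Divide $[0,n]$ into $K$ \emph{slots} at the \emph{junctions} $t_k=\lfloor kn/K\rfloor$, $0\le k\le K$.
Let $G$ be the set of points whose orbit lies in $\bigcup\Lambda_i$ at every junction, and let $z_0$ have law $\mu(\cdot\,|\,G)$.
Then $\mu(G)\ge1-\eta$ and $z_0$ has density at most $C$.
The point $z_0$ determines a rectangle at each junction, a slow branch in each slot, and cross coordinates $(x_0,y_0)$ for the concatenation.
We call these rectangles and branches \emph{original}.

Independently of $z_0$ and of each other, choose $(x,y)$ uniformly in $[-1,1]^2$, and choose one slow and one fast branch for each slot and each ordered pair of rectangles.
Within each family, a branch is chosen with probability proportional to the area of its strip.

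A \emph{pattern} is a word $\pi\in\{\sO,\sS,\sF\}^K$ in which the letters $\sO$ are consecutive.
Give a junction its original rectangle if it borders a slot marked $\sO$, and give it $R_1$ otherwise.
Fill a slot marked $\sO$ with its original branch.
Fill a slot marked $\sS$ or $\sF$ with the chosen slow or fast branch between the rectangles at its ends.
Let $z(\pi)$ be the point of the concatenation with cross coordinates $(x,y)$.

\emph{Densities.}
Suppose that $\pi$ contains $N$ letters $\sF$.
By (B1), (B2) and the invariance of $\ell$, the probability that the block of original branches takes a given value is at most $C$ times the product of their maximal widths.
The probability of a given sequence of branches $b_1,\ldots,b_K$ is therefore at most
$$
Ce^{(\lambda'-h'+3\delta)Nn/K}\prod_k\max w(b_k).
$$
Given the sequence, $z(\pi)$ has density at most $C/\prod_k\min w(b_k)$.
By (B3), each point belongs to the strips of at most $C$ sequences.
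Hence $z(\pi)$ has density at most
\begin{equation}
\label{density}
Ce^{((\lambda'-h')N/K+7\delta)n}.
\end{equation}

\emph{Distances.}
Suppose that $\pi$ and $\pi'$ differ only in slot $k$.
They then use the same branches in slots $1,\ldots,k-2$, and the same $y$.
Both points have the form $\psi(X(\cdot,y),y)$ for the concatenation of these branches.
Thus $d(z(\pi),z(\pi'))$ is at most $C$ times the product of their maximal widths.
In the same way, using (B1) and the common value of $x$, the distance $d(T^nz(\pi),T^nz(\pi'))$ is at most $C$ times the product over slots $k+2,\ldots,K$.

Call the change from $\pi$ to $\pi'$ an \emph{$a$-move} if both patterns contain at most $a+2$ letters $\sF$, and one side of slot $k$ has at least $K-a-1$ slots, of which at least $a$ are marked $\sF$.
The shared branches on that side include at least $a-1$ fast branches and at least $K-2a-4$ slow ones.
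With $\theta=2a/K$, the distance at the corresponding end of $[0,n]$ is at most
$$
C\exp\big(-((1-\theta)\chi+\theta\lambda'/2-O(1/K)-2\delta)n\big).
$$
Together with (\ref{density}), this shows that an $a$-move satisfies items 2 and 3 with $\theta_j=2a/K$, provided $K$ and then $n$ are large.

\emph{The chain.}
Keep all the original branches, and let $z_1$ and $z_2=z(\sO^K)$ have cross coordinates $(x,y_0)$ and $(x,y)$.
On the event that the original branches are $b_1,\ldots,b_K$, the law of $(x_0,y_0)$ has density at most $C\prod_k\max w(b_k)$, and so does the law of $(x,y_0)$.
Thus (\ref{density}) holds for $z_1$ with $N=0$.
The points $z_0,z_1$ share all branches and the coordinate $y_0$, while $z_1,z_2$ share all branches and the coordinate $x$.
These two links satisfy items 2 and 3 with $\theta_j=0$.

Let $\pi_a=\sF^a\sO^{K-2a}\sS^a$.
For $0\le a<K/2$ we pass from $\pi_a$ to $\pi_{a+1}$ as follows.
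\begin{enumerate}
\item[(i)] Change slot $K-a$ from $\sO$ to $\sS$.
\item[(ii)] For $i=1,\ldots,a$ in turn, change slot $K-a+i$ from $\sS$ to $\sF$, and then change slot $i$ from $\sF$ to $\sS$.
\item[(iii)] Change slot $a+1$ from $\sO$ to $\sF$.
\item[(iv)] Undo the changes in (ii), in reverse order.
\end{enumerate}
Each change in a slot numbered at least $K-a$ has at least $a$ letters $\sF$ to its left.
Each change in a slot numbered at most $a+1$ has at least $a$ letters $\sF$ to its right.
No pattern contains more than $a+2$ letters $\sF$, so all these changes are $a$-moves.
The points $z(\pi)$ along the resulting path from $\pi_0$ to $\pi_{K/2}$ are $z_2,\ldots,z_J$.
The last pattern contains no $\sO$, so $z_J$ is independent of $z_0$.

Finally, let $z_{j_*}=z(\pi_{K/2-1})$.
The later links have $\theta_j=1-2/K$.
The points $z_0$ and $z_{j_*}$ share the two branches adjacent to the junction $\lfloor n/2\rfloor$.
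By the system in (B2), their positions at that time differ by at most $Ce^{-(\chi-\delta)n/K}$.
This proves item 4.
\end{proof}

\subsection{The lower bound}

We use a finite-scale form of the pointwise Sobolev inequality \cite{hajlasz}.

\begin{lemma}
\label{pointlemma}
For an integrable Borel function $f$ there is $f^*\ge0$ such that
$$
|f(z)-f(z')|\le\big(1+d(z,z')/\epsilon\big)\big(f^*(z)+f^*(z')\big)\quad\mbox{for all }z,z',
$$
with $\ell\{f^*\ge s\}\le C\omega_1(f)/s$ for $s>0$, and $\|f^*\|_2\le C\omega_2(f)$.
\end{lemma}
\begin{proof}
Let $g(z)$ be the average of $|f(z+v)-f(z)|$ over $|v|\le\epsilon$, so that $\|g\|_p\le\omega_p(f)$.
A smooth mollification $\bar f$ at scale $\epsilon$ satisfies $|f-\bar f|\le Cg$ and $|\nabla\bar f|\le Cg/\epsilon$.
Writing $\mathcal{M}$ for the Hardy-Littlewood maximal operator, one has
$|\bar f(z)-\bar f(z')|\le Cd(z,z')(\mathcal{M}|\nabla\bar f|(z)+\mathcal{M}|\nabla\bar f|(z'))$.
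Take $f^*=C(g+\mathcal{M}g)$ and apply the maximal inequalities.
\end{proof}

\begin{proposition}
\label{lowerprop}
For $\eta>0$, all large $n$, all $\epsilon$, and every balanced $A$,
$$
\omega_1(\one_A)+\omega_1(\one_{T^nA})\ge e^{-\eta n}\min\{\epsilon e^{hn},\Psi_1\}.
$$
\end{proposition}
\begin{proof}
We first choose $(h',\lambda')$, allowing $p=1$ or $2$ for later use.
Put
$$
\kappa_p(\theta)=e^{\theta(\lambda'-h')n/2}\big(1+\epsilon^{-1}e^{-((1-\theta)\chi+\theta\lambda'/2)n}\big)^p.
$$
This is a sum of exponentials in $\theta$, so its maximum on $[0,1]$ is attained at an end point.
Moreover,
$$
\frac{2^p}{\kappa_p(0)}\ge\min\{1,\epsilon e^{\chi n}\}^p,\qquad
\frac{2^p}{\kappa_p(1)}\ge\min_{0\le q\le p}\epsilon^qe^{(h'+(q-1)\lambda')n/2}.
$$
The logarithm of the expression under the last minimum is affine in $q$ and affine in $(h',\lambda')$.
If (\ref{PQ}) holds on $[0,p]$, the minimax theorem shows that the supremum of this minimum over $Q$ is $\Psi_p$.
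We may therefore choose $(h',\lambda')$ from a fixed finite $\eta$-dense subset of $Q$ so that $\kappa_p(1)\le Ce^{O(\eta)n}/\Psi_p$.
As the subset is finite, the constants in Proposition \ref{chainprop} do not depend on $\epsilon$.
Since $\Psi_p\le1$,
\begin{equation}
\label{kappa}
\max_{0\le\theta\le1}\kappa_p(\theta)\le\frac{Ce^{O(\eta)n}}{\min\{\epsilon^pe^{p\chi n},\Psi_p\}}.
\end{equation}

Now take $p=1$ and put $\omega=\omega_1(\one_A)+\omega_1(\one_{T^nA})$.
Consider link $j$, with the time $t$ from item 3 of Proposition \ref{chainprop}, and let $d_j$ be the distance bound there.
Put $f=\one_{T^tA}$.
If $\one_A(z_j)\ne\one_A(z_{j+1})$, then $f^*\ge\frac12(1+d_j/\epsilon)^{-1}$ at one of $T^tz_j$ and $T^tz_{j+1}$.
By Lemma \ref{pointlemma} and item 2,
\begin{equation}
\label{link}
\mathbb{P}\{\one_A(z_j)\ne\one_A(z_{j+1})\}\le Ce^{2\eta n}\kappa_1(\theta_j)\,\omega.
\end{equation}
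On the other hand, item 1 gives $\mathbb{P}\{\one_A(z_0)\ne\one_A(z_J)\}\ge1/3-\eta$.
Sum (\ref{link}) over $j$ and apply (\ref{kappa}).
As $\eta$ is arbitrary, the result follows.
\end{proof}

Proposition \ref{lowerprop} and (\ref{compdown}) give the lower bound, and complete the proof of Theorem \ref{mainthm}.

\subsection{Perimeter, lifetime and shape of optimal sets}

\begin{corollary}
\label{percor}
One has
$$
\lim_{n\to\infty}\frac1n\log\inf_{A\ {\rm balanced}}\big(\Per(A)+\Per(T^nA)\big)=\min\{h,H/2\}.
$$
The limit is the same for $\sum_{t=0}^n\Per(T^tA)$.
\end{corollary}
\begin{proof}
For fixed $n$ and small $\epsilon$ we have $\Psi_1=\epsilon e^{nH/2}$, because $P$ is Lipschitz.
The lower bound follows from Proposition \ref{lowerprop}.
The upper bounds follow from Proposition \ref{firstprop}, and from Proposition \ref{secondprop} with $q=1$ and $\epsilon\to0$.
\end{proof}

\begin{corollary}
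\label{lifecor}
If $\epsilon\to0$ and $n/\log(1/\epsilon)\to\tau\in(0,\infty)$, then $\cE(\epsilon,n)=\epsilon^{\beta(\tau)+o(1)}$, where
$$
\beta(\tau)=\max\Big\{1-h\tau,\ \max_{0\le q\le1}\big(q-\tau P(q)/2\big)\Big\}.
$$
The exponent $\beta(\tau)$ is positive if and only if $\tau<2/h$.
\end{corollary}
\begin{proof}
The formula restates Theorem \ref{mainthm}.
The last claim follows from $P(q)\ge qh$ and from $\lim_{q\downarrow0}P(q)/q=h$, which is Lemma \ref{slopelemma} in the appendix.
\end{proof}

When the first strategy is exponentially better than the second, every nearly optimal set has fine structure even at the middle time.

\begin{corollary}
\label{shattercor}
For each $c_1>0$ there is $c>0$ such that the following holds for all large $n$.
If $A$ is balanced and $\leak(A,B)\le e^{-c_1n}\Psi_1$ for some $B$, then the $e^{-cn}$-neighbourhood of the boundary of $T^{\lfloor n/2\rfloor}A$ has $\mu$-measure at least $1/4$.
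The same conclusion holds for balanced $A$ with $\Per(A)+\Per(T^nA)\le e^{(H/2-c_1)n}$.
\end{corollary}
\begin{proof}
Use the proof of Proposition \ref{lowerprop} with $\eta$ small compared with $c_1$.
In both cases $\omega\le Cne^{-c_1n}\Psi_1$, where in the second case we take $\epsilon$ small.
For $j\ge j_*$ we have $\kappa_1(\theta_j)\le Ce^{O(\eta)n}/\Psi_1$, so the right side of (\ref{link}) tends to zero.
Thus $\one_A(z_0)\ne\one_A(z_{j_*})$ with probability at least $1/3-2\eta$.
Now apply items 1 and 4 of Proposition \ref{chainprop}.
\end{proof}

\begin{remark}
If the sea fills $M$, then $P$ can be read from the finite-time Lyapunov exponent field:
$$
P(q)=\lim_{n\to\infty}\frac1n\log\int\|DT^n\|^q\,d\ell\qquad(0\le q\le1).
$$
The integral is bounded above by applying Lemma \ref{coverlemma} to horizontal and vertical segments.
It is bounded below using Lemma \ref{fastlemma} and (\ref{PQ}), since $\|DT^n\|\ge1/(Cw)$ on a strip.
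The case $q=1$ is Kozlovski's formula \cite{kozlovski}.
\end{remark}

\section{Scaling of the Second Singular Value}

The relaxed problem of \cite{F13} has no balance constraint, so it also detects very small sets.
Let $\lambda_{\min}$ be the infimum of $\lambda(\nu)$ over all ergodic measures.
In this section $P$, $H$ and $\Psi_p$ are defined with $\Sigma=M$.

\begin{theorem}
\label{gapthm}
Suppose that Assumption \ref{assL} holds, and that either $T$ is Anosov or $\lambda_{\min}=0$.
Then
$$
1-\sigma_2(\cL)\simeq\min\Big\{\epsilon^2e^{2\lambda_{\min}n},\ \min_{0\le q\le2}\epsilon^qe^{nP(q)/2}\Big\}.
$$
\end{theorem}
\begin{proof}
Let $T$ be Anosov.
We use the following standard facts \cite{bowen}.
Lebesgue measure is a chaotic sea.
Each $P(q)$ is attained by a Gibbs measure, which has positive entropy, so (\ref{PQ}) holds for all $q$.
On a Bowen ball of length $t$ and small fixed radius about $z$, the norms of the derivatives over all subintervals of $[0,t]$ are at most $C\|DT^t(z)\|$.
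The area of this ball is comparable to $\|DT^t(z)\|^{-1}$.
Finally, $\int\|DT^t\|^q\,d\ell=e^{|t|P(q)+o(|t|)}$ and $\min_z\|DT^n(z)\|=e^{\lambda_{\min}n+o(n)}$.

\emph{Lower bound.}
By uniform hyperbolicity the sets $\Lambda_i$ can be chosen to cover $M$, and the branch of length $m$ through $z$ has width comparable to $\|DT^m(z)\|^{-1}$.
These branches are all slow if we set $\chi=\lambda_{\min}$.
The proof of Proposition \ref{chainprop} therefore applies with this $\chi$ and with $G=M$.
By item 1 and Lemma \ref{pointlemma}, every $f\in L^2$ satisfies
\begin{equation}
\label{poincare}
\Var f\le\E|f(z_0)-f(z_J)|^2\le Ce^{3\eta n}\max_\theta\kappa_2(\theta)\,\big(\omega_2(f)^2+\omega_2(\cP^nf)^2\big).
\end{equation}
Now use (\ref{kappa}) and (\ref{compdown}).

\emph{Upper bound.}
By (\ref{compup}), every non-constant $f$ gives
\begin{equation}
\label{test}
1-\sigma_2\le C(n+1)^2\max_{0\le t\le n}\omega_2(\cP^tf)^2/\Var f.
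\end{equation}
First take $f=u\circ T^{\lfloor n/2\rfloor}$ for a fixed smooth non-constant $u$.
If $\epsilon\|DT^t(z)\|$ is small, a segment of length $\epsilon$ starting at $z$ stays in the Bowen ball about $z$.
It follows that, for $t\in\mathbb{Z}$ and $0\le q\le2$,
$$
\omega_2(u\circ T^t)^2\le C\int\min\{1,\epsilon\|DT^t\|\}^2\,d\ell\le C\epsilon^q\int\|DT^t\|^q\,d\ell.
$$
Rounding $q$ to a finite grid as before, we obtain the term $\Psi_2$.

Next let $z_*$ minimise $\|DT^n\|$, fix a small $r>0$, and take
$$
f(z)=\Big(r-\max_{0\le t\le n}d(T^tz,T^tz_*)\Big)_+.
$$
Then $|\nabla\cP^tf|\le C\|DT^n(z_*)\|$.
The Bowen balls of radii $r$ and $r/2$ have comparable areas, so $\ell(\supp f)\le C\Var f$.
This gives the term $\epsilon^2e^{2\lambda_{\min}n}$.

Finally suppose that $\lambda_{\min}=0$.
Then $P\ge0$, and the claim is that $1-\sigma_2\simeq\epsilon^2$.
The lower bound follows from (\ref{compdown}) and the elementary inequality $\Var f\le C\epsilon^{-2}\omega_2(f)^2$.
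For the upper bound, construct $s$ as in Proposition \ref{firstprop} from an ergodic measure with $\lambda(\nu)<\eta$.
For large $n$ some point has $s<\eta$.
By (\ref{ftle}), $s\le2\eta$ on a disc of radius $e^{-2\eta n}/C$ about that point.
A bump function $f$ on this disc has $\|\nabla\cP^tf\|_2^2\le Ce^{8\eta n}\Var f$, and (\ref{test}) completes the proof.
\end{proof}

Let $\gamma_n$ be the first positive eigenvalue of $-(\Delta+\cP^{-n}\Delta\cP^n)/2$, the negative of the dynamic Laplacian of $T^n$.
Let
$$
\mathbf{h}_n=\inf_{0<\ell(A)\le1/2}\frac{\Per(A)+\Per(T^nA)}{2\ell(A)}
$$
be the dynamic Cheeger constant.
Both were introduced in \cite{F15}, where it is shown that $\mathbf{h}_n^2\le4\gamma_n$.

\begin{corollary}
\label{lapcor}
If $T$ is Anosov, then
$$
\lim_{n\to\infty}\frac{\log\gamma_n}{n}=\min\{2\lambda_{\min},P(2)/2\},\qquad
\lim_{n\to\infty}\frac{\log\mathbf{h}_n}{n}=\min\{\lambda_{\min},H/2\}.
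$$
\end{corollary}
\begin{proof}
For $\gamma_n$, let $\epsilon\to0$ in (\ref{poincare}) and (\ref{kappa}), and use the two test functions above.
For $\mathbf{h}_n$, note that when $G=M$ the ends of the chain are separated by $A$ with probability at least $\ell(A)$.
The lower bound then follows from (\ref{link}) and (\ref{kappa}) as $\epsilon\to0$.
The upper bounds follow from Proposition \ref{secondprop}, and from the coarea formula applied to the second test function.
\end{proof}

\section{Examples}

\subsection{Linear and nonlinear Anosov maps}

For a hyperbolic automorphism, $h=H=\lambda_{\min}$ and $P(q)=qh$.
The theorems reduce to $\cE\simeq\min\{1,\epsilon e^{hn/2}\}$ and $1-\sigma_2\simeq\cE^2$, in agreement with \cite{FW}.

The linear case is degenerate.
Consider a small area-preserving perturbation that has two periodic orbits with different exponents.
Then $P$ is strictly convex, so $P(2)>2H$, and we still have $2\lambda_{\min}>H$.
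By Corollary \ref{lapcor}, $\gamma_n/\mathbf{h}_n^2$ grows exponentially.
The dynamic Cheeger inequality therefore has no converse with a subexponential constant, even for maps close to the cat map.

Farther from the linear case, the metric entropy of a smooth area-preserving Anosov map can take any value in $(0,H)$ \cite{erchenko}.
If $h<H/2$, the first term of $\beta(\tau)$ is the larger for small $\tau$, and the optimal sets shatter in the sense of Corollary \ref{shattercor}.
At $\tau=1/h$ the first term vanishes while the second is positive.
For one such map, both strategies are thus optimal, at different durations.

\subsection{The standard map}

The standard map has positive metric entropy for all large parameters \cite{openai,slij}.
Some iterate therefore has a chaotic sea, and Theorem \ref{mainthm} applies to every such sea.
For a residual set of large parameters the map also has elliptic periodic points \cite{duarte}.
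Then $\lambda_{\min}=0$, and Theorem \ref{gapthm} gives $1-\sigma_2\simeq\epsilon^2$.
At exponential order the singular value gap does not depend on the duration, although balanced subsets of the sea lose their power-law coherence at the time given by Corollary \ref{lifecor}.

\appendix
\section{Proofs}

\subsection{Comparison with the modulus of continuity}
\label{appcompare}

\begin{proof}[Proof of Lemma \ref{comparelemma}]
Let $x_t$ and $x_t'$ be the positions of the noisy orbit just before and just after $\cD_t$ acts.
They are uniformly distributed, and $x_{t+1}=Tx_t'$.
By the triangle inequality,
\begin{equation}
\label{subadd}
\|f(\cdot+v)-f\|_p\le(1+|v|/\epsilon)\,\omega_p(f)\quad\mbox{for all }v.
\end{equation}
Write
$f(x_0)-\cP^nf(x_n')=\sum_{t=0}^n(\cP^tf(x_t)-\cP^tf(x_t'))$.
By (\ref{subadd}) and the upper bound in (\ref{kernel}), term $t$ has $L^p$ norm at most $C\omega_p(\cP^tf)$.
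This proves (\ref{compup}).

For (\ref{compdown}), put $\delta=E_p(f,g)^{1/p}$, and define
$a_t(z)=\E[g(x_n')\,|\,x_t=z]$ and $b_t(z)=\E[g(x_n')\,|\,x_t'=z]$.
Then $a_{t+1}=\cP b_t$.
By the Markov property, $a_t(x_t)-f(x_0)$ and $b_t(x_t')-f(x_0)$ are conditional expectations of $g(x_n')-f(x_0)$.
Hence $\|a_0-f\|_p\le\delta$, and $a_t(x_t)-b_t(x_t')$ has $L^p$ norm at most $2\delta$.

If $\cD_t$ is the identity, then $a_t=b_t$.
Otherwise, the lower bound in (\ref{kernel}) shows that $N(u):=\|a_t-b_t(\cdot+u)\|_p$ has average at most $C\delta$ over $|u|\le c_0\epsilon$.
For $|v|\le c_0\epsilon/2$, average the inequality
$$
\|a_t(\cdot+v)-a_t\|_p\le N(u-v)+N(u)
$$
over $|u|\le c_0\epsilon/2$.
With the triangle inequality this gives $\omega_p(a_t)\le C\delta$.
Averaging $\|a_t-b_t\|_p\le\omega_p(a_t)+N(u)$ then gives $\|a_t-b_t\|_p\le C\delta$.
Thus $\|a_n-\cP^nf\|_p\le C(n+1)\delta$.
Since $\omega_p(a_0)$ and $\omega_p(a_n)$ are at most $C\delta$, (\ref{compdown}) follows.
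\end{proof}

\subsection{Covering the strongly stretched points}
\label{appcover}

The idea that a curve creates almost no entropy while its derivative stays below an earlier maximum comes from \cite{BCS2,burguet}.
We give a direct proof of the form that we need.

\begin{proof}[Proof of Lemma \ref{coverlemma}]
Since $T$ and $T^{-1}$ have the same function $P$, it suffices to treat $T$.
Put $U=T^m$ and $L=(\max\|DT\|)^m$.
Choose $r\ge2$ and then $m$ so large that $10\le e^{\eta m}$ and $C_rL^{1/r}\le e^{\eta m}$, where $C_r$ is the constant in Step 1.
Call a curve \emph{small} on an interval if, after affine rescaling of the interval to $[0,1]$, its derivatives of orders $1,\ldots,r$ are at most $\delta$.
By the chain rule we can fix $\delta<1/(20L)$ so that $\|(U\sigma)^{(r)}\|_\infty\le2L\delta$ for every small $\sigma:[0,1]\to M$.

\emph{Step 1: one iterate.}
Let $\sigma$ be small and let $Z\subset M$ have diameter at most $\delta$.
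We claim that each of the sets
$$
\{|(U\sigma)'|\le\delta\}\quad\mbox{and}\quad\{U\sigma\in Z\}
$$
is covered by $C_rL^{1/r}$ intervals on which $U\sigma$ is small.

Cut $[0,1]$ into $\lceil(2L)^{1/r}\rceil$ equal parts.
Each rescaled piece of $U\sigma$ has $r$th derivative at most $\delta$, so it is within $\delta$, in value and first derivative, of its Taylor polynomial $g$ of degree $r-1$.
On this piece the two sets lie in $\{|g'|\le2\delta\}$ and $\{|g-z|\le2\delta\}$ respectively, where $z\in Z$.
Each of these has at most $r$ components.
On each rescaled component the curve has oscillation at most $6\delta$ and $r$th derivative at most $\delta$.
By the Landau-Kolmogorov inequality its intermediate derivatives are at most $\delta$ times a constant depending on $r$.
One more subdivision, into a number of parts depending only on $r$, proves the claim.

\emph{Step 2: records.}
Let $v$ be a unit tangent vector based in $\Sigma$.
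Call $j\ge0$ a \emph{record} if $|DU^jv|>|DU^iv|$ for all $0\le i<j$.
Fix a square grid $\cQ$ with cells of diameter at most $\delta$.
The \emph{$k$-code} of $v$ consists of its records in $[0,k]$ and the cells visited at those times.

The parameters $s$ for which $\gamma'(s)$ has a given $k$-code are covered by $Ce^{\eta mk}$ intervals on which $\gamma,U\gamma,\ldots,U^k\gamma$ are all small.
To see this, cut $\gamma$ into $C$ small pieces and argue by induction.
On an interval $I$ obtained at time $j$ we have $|I|\,|(U^i\gamma)'(s)|\le\delta$ for all $i\le j$.
If $j+1$ is not a record, the same inequality holds for $i=j+1$, and we use the first set in Step 1.
If $j+1$ is a record, we use the second.

\emph{Step 3: counting codes.}
We claim that the vectors for which $k$ is a record and $|DU^kv|\le W$ have at most
\begin{equation}
\label{codes}
C\,10^kW^{1-q}e^{mkP(q)}
\end{equation}
distinct $k$-codes.
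Suppose not.
There are at most $2^k$ possible sets of records.
Along a sequence $k\to\infty$ we therefore find $W_k\in[1,L^k]$ and finite sets $V_k$ of such vectors, with a common set of records $\Gamma_k$ and distinct codes, such that
\begin{equation}
\label{contra}
\log|V_k|\ge k\log5+(1-q)\log W_k+mkP(q).
\end{equation}
We may assume that $k^{-1}\log W_k$ converges to some $a\ge0$.

Let $\hat Uv=DUv/|DUv|$ and $\varphi(v)=\log|DUv|$.
Let $\Gamma_{k,N}$ be the union of the integer intervals $[j,j')$ between consecutive records with $j'-j\le N$.
It consists of at most $k/N+1$ intervals, and it omits at most $k/N+1$ records.
Let $\upsilon_k$ be the uniform probability measure on $V_k$, and put
$$
\rho_{k,N}=\frac1k\sum_{t\in\Gamma_{k,N}}\hat U^t_*\upsilon_k.
$$
Along a subsequence, $\rho_{k,N}\to\rho_N$ weakly for every $N$.
The measures $\rho_N$ increase to a measure $\rho$ of mass $|\rho|\le1$.
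It is $\hat U$-invariant, since $\|\hat U_*\rho_N-\rho_N\|\le2/N$.
The sum of $\varphi$ between consecutive records is positive, so $\int\varphi\,d\rho\le a$.

At a time $t\in\Gamma_{k,N}$, every backward sum of $\varphi$ of length at most $t$ is at least $-N\log L$.
Hence all backward sums obey this bound $\rho_N$-almost everywhere, and almost every ergodic component of $\rho$ gives $\varphi$ a non-negative integral.
By Oseledets' theorem, that integral is the upper Lyapunov exponent of the projected component.
Let $\nu$ be the normalised projection of $\rho$ to $\Sigma$; if $\rho=0$, take $\nu=\mu$.
Writing $h_U$ and $\lambda_U$ for entropy and exponent under $U$, we have shown that
\begin{equation}
\label{expo}
|\rho|\,\lambda_U(\nu)\le a.
\end{equation}

Choose a translate $\cQ'$ of $\cQ$ whose cell boundaries are $\nu$-null.
Each cell of $\cQ'$ meets at most four cells of $\cQ$.
Under $\upsilon_k$, the $\cQ'$-itinerary at the times in $\Gamma_k$ therefore has Shannon entropy at least $\log|V_k|-(k+1)\log4$.
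Fix $b\ge1$.
As in Misiurewicz's proof of the variational principle, split each interval of $\Gamma_{k,N}$ into blocks of length $b$, average over the $b$ offsets, and use concavity of entropy.
This gives
\begin{multline*}
\log|V_k|-(k+1)\log4\\
\le\frac{|\Gamma_{k,N}|}{b}\,{\rm Ent}_{\nu_{k,N}}\Big(\bigvee_{i=0}^{b-1}U^{-i}\cQ'\Big)+(2b+1)\Big(\frac kN+1\Big)\log|\cQ'|,
\end{multline*}
where $\nu_{k,N}$ is the normalised projection of $\rho_{k,N}$.
Divide by $k$, and let $k$, $N$ and $b$ tend to infinity in that order.
We obtain $\limsup k^{-1}\log|V_k|\le\log4+|\rho|\,h_U(\nu)$.

Averaging $\nu$ over $m$ iterates of $T$ and taking ergodic components gives $h_U(\nu)\le(1-q)\lambda_U(\nu)+mP(q)$.
With (\ref{expo}) and $P(q)\ge0$, this yields
$$
\limsup k^{-1}\log|V_k|\le\log4+(1-q)a+mP(q).
$$
This contradicts (\ref{contra}) and proves (\ref{codes}).

\emph{Step 4: conclusion.}
The lemma is trivial if $W\le L$.
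Otherwise, for $s$ in the set to be covered, let $k\le n/m$ be the first time at which $|(U^k\gamma)'(s)|\ge W/L$.
Then $k$ is a record and $|(U^k\gamma)'(s)|\le W$.
An interval from Step 2 containing $s$ has length at most $\delta L/W\le1/W$.
Summing over the codes counted in (\ref{codes}) and over $k$, we need at most $CW^{1-q}e^{(P(q)+3\eta)n}$ intervals.
As $\eta$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Invariant measures on the sea}
\label{appfast}

Two hyperbolic ergodic measures are \emph{homoclinically related} if the unstable manifolds of each cross the stable manifolds of the other transversally, for positive-measure sets of base points.
This is an equivalence relation, and it extends the usual one for periodic orbits \cite[Section 2]{BCS1}.
We use two results of \cite{BCS1} on $C^\infty$ surface diffeomorphisms.
A transitive compact invariant set carries at most one SRB measure, and the support of that measure is a homoclinic class \cite[Section 1.3]{BCS1}.
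All ergodic measures of positive entropy on a homoclinic class are homoclinically related \cite[Theorem 2]{BCS1}.
In particular, $\mu$ is the only SRB measure on $\Sigma$, and it is related to every ergodic measure of positive entropy on $\Sigma$.

\begin{proof}[Proof of Lemma \ref{fastlemma}]
First let $(h',\lambda')=(h(\nu),\lambda(\nu))$ with $\nu$ ergodic.
Let $R$ be a rectangle of $\mu$ and $R'$ a rectangle of $\nu$, as given by Lemma \ref{katoklemma}.
We construct a branch from $R$ to $R'$; the reverse direction is the same.

By recurrence there is a branch $b$ from $R$ to itself.
The fixed point of its cross map is a hyperbolic periodic point.
By the inclination lemma, the cross maps $(X_k,Y_k)$ of the $k$-fold concatenation of $b$ converge in $C^1$ to $(X_\infty(y),Y_\infty(x))$.
These are the graphs of the local stable and unstable manifolds of the periodic point.
By item 1 of Lemma \ref{katoklemma}, its orbit is related to $\mu$.
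Define $b'$ and $(X_k',Y_k')$ in the same way for $R'$.

The two periodic orbits are related.
Hence, for some $N\ge0$, the equation
$T^N\psi(u,Y_\infty(u))=\psi'(X'_\infty(v),v)$
has a transverse solution in $(-1,1)^2$.
For large $k$, the implicit function theorem gives a solution $(u,v)(x,y)$ of
$$
T^N\psi(u,Y_k(u,y))=\psi'(X_k'(x,v),v),
$$
defined on the whole square and with arbitrarily small derivatives.
Then $(X_k(u,y),Y_k'(x,v))$ is a branch from $R$ to $R'$.
Fix one such connecting branch in each direction for each pair $R,R'$.

Now take the branches of length $m-N_0$ in item 3 of Lemma \ref{katoklemma} for $\nu$, where $N_0$ is a large constant.
Precede them by a connecting branch from $R_i$, and follow them by a connecting branch to $R_1$.
Complete the length to $m$ with one slow branch from $R_1$ to $R_j$; this has bounded length, and it exists because $N_0$ is large.
By (B2) and (B3) we obtain at least $C^{-1}e^{(h'-\delta)m}$ distinct branches with
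$$
C^{-1}e^{-(\lambda'+\delta)m}\le w\le Ce^{-(\lambda'-\delta)m}.
$$

A general point of $Q$ is a finite convex combination, with weights $a_k>0$, of pairs that come from ergodic measures.
Concatenating the corresponding families, with lengths $a_km+O(1)$ summing to $m$, gives the same bounds.
By (B1) and (B3), the lemma follows for large $m$.
\end{proof}

\begin{lemma}
\label{slopelemma}
One has $P(q)/q\to h$ as $q\downarrow0$.
\end{lemma}
\begin{proof}
We know that $P(q)/q\ge h$.
If the claim fails, there are $c>0$, $q_k\downarrow0$, and ergodic measures $\nu_k$ on $\Sigma$ with
$$
h(\nu_k)-\lambda(\nu_k)+q_k\lambda(\nu_k)\ge q_k(h+c).
$$
By Ruelle's inequality, $\lambda(\nu_k)\ge h+c$ and $h(\nu_k)-\lambda(\nu_k)\to0$.
Pass to a subsequence along which the measures and their exponents converge.

We apply the following theorem from \cite[Section 1.3]{BCS2}.
If ergodic measures $\nu_k$ of a $C^\infty$ surface diffeomorphism converge, and their entropies and exponents have positive limits, then the limit measure dominates $a\nu$ for some $a\in(0,1]$ and some invariant probability measure $\nu$ with
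$$
\lim\lambda(\nu_k)=a\lambda(\nu)\quad\mbox{and}\quad\lim h(\nu_k)\le ah(\nu).
$$
Here $\nu$ is carried by $\Sigma$, and $h(\nu)=\lambda(\nu)\ge h+c$.
Some ergodic component of $\nu$ therefore satisfies Pesin's formula and has entropy greater than $h$.
By \cite{LY} it is an SRB measure.
It differs from $\mu$, which contradicts uniqueness on $\Sigma$.
\end{proof}

\end{document}
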